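\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\K}{{\cal K}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\begin{document}

\begin{center}
\Large\bf Finite Width in out-of-Equilibrium Propagators with Backreaction
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the line shape of a scalar field that relaxes toward thermal
equilibrium, including backreaction and for arbitrary width. To linear order
in the perturbation, and for any truncation of the two-particle-irreducible
loop expansion, the Schwinger-Dyson equations on the Closed-Time-Path can be
integrated over time to all orders in gradients. The result is {\it exactly}
the time integral of an off-shell Boltzmann equation without gradient
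corrections. We bound the deviation of its solution from the finite-width
ansatz of kinetic theory, with a constant that is independent of the couplings
for a class of scattering baths. The effective width is then the equilibrium
width, even when the relaxation rate is much smaller. This extends a result of
Garbrecht and Garny, who neglected backreaction and used the Breit-Wigner
approximation. It also corrects it: the equivalence holds for time-integrated
yields, whereas the ansatz can give the wrong sign for an instantaneous
off-shell rate. For a kinematically forbidden decay, we obtain the yield in
closed form. Its only part that does not depend on how the initial state is
switched on is due to backreaction.
\end{abstract}

\section{Introduction}

The Closed-Time-Path (CTP) formalism~\cite{CTP} and the
two-particle-irreducible (2PI) effective action~\cite{2PI} provide closed
equations for the two-point functions of a quantum field out of equilibrium.
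Kinetic theory replaces these by equations for a distribution function. When
the width of the quasi-particles matters, this step is commonly based on the
ansatz that the Wightman function is the product of a finite-width spectral
function and a smooth distribution~\cite{KB}.

For a field in a stationary bath, the ansatz can be compared with analytical
solutions~\cite{ABDM}. Their non-equilibrium part is undamped in the relative
time, and in this sense it has zero width. Garbrecht and Garny~\cite{GG}
argued that a summation of all gradients in the collision term restores the
equilibrium width, so that the ansatz may be used provided the gradients are
then omitted. They applied this to a decay that is forbidden on shell.

Their argument relies on the Breit-Wigner approximation and on the neglect of
backreaction, {\it i.e.} of the dependence of the self-energy on the
perturbation. The second restriction excludes every width that is caused by
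scattering. A particle that is scattered out of one mode appears in another
one, and the corresponding gain term is as large as the loss term. The
relaxation rate then differs from the width, while the summation in
Ref.~\cite{GG} makes use of their equality.

Later work has gone further in other directions. The WKB solutions of
Ref.~\cite{DMW} allow for time-dependent self-energies and large deviations
from equilibrium. They take the form of the generalised ansatz of
Ref.~\cite{LSV}, and they assume weak damping. The terms that they omit are of
first order in the width, which is also the order of the off-shell tails. A
local closure for mixing fermions is developed in Ref.~\cite{JKR}, and
backreaction on the spectral function is treated perturbatively in
Ref.~\cite{MR}. Most recently, the zero-width behaviour has been found for
decaying bound states~\cite{BW}, narrow-width solutions without backreaction
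have been given at finite density~\cite{CM}, and a broadened linear Boltzmann
equation has been obtained from the generalised ansatz and a gradient
approximation~\cite{DMS}. We are not aware of an exact version of the statement
of Ref.~\cite{GG} that includes backreaction.

The methods that we use come from the theory of transport coefficients. There,
the zero-frequency ladder equation is known to have the form of a linearised
collision operator~\cite{Eliashberg,Jeon,AM}, also when the full spectral
functions are retained~\cite{HK}. The separation of the change in the spectral
function from the change in the occupation goes back to
Ref.~\cite{Eliashberg}. We apply these ideas to the relaxation of an initial
excess of particles and to its energy-resolved line shape.

In Section~\ref{sec:pinch}, we introduce the time-integrated propagator.
Section~\ref{sec:KB} contains the main result, Eq.~(\ref{main}), which holds
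for arbitrary width and includes backreaction to linear order in the
perturbation. There we also give a sum rule for the collision term that holds
far from equilibrium. In Section~\ref{sec:model}, we check the main result in a
model that can be solved at all times and for perturbations of any size. The
error of the finite-width ansatz is bounded in Section~\ref{sec:width}. In
Section~\ref{sec:thresholds}, we calculate the yield of a forbidden decay, and
we show that the statement of Ref.~\cite{GG} does not hold locally in time. We
conclude in Section~\ref{sec:conclusions}.

\section{Pinch Singularities and Time Integrals}
\label{sec:pinch}

We consider a real scalar field $\varphi$ of mass $m$, with
$\langle\varphi\rangle=0$, in contact with a bath of temperature $T=1/\beta$.
All states are spatially homogeneous, and an ultraviolet regulator is
understood. The self-energies derive from an arbitrary truncation of the 2PI
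loop expansion. We write $W^{<,>}=\ii\Delta^{<,>}$ and
$\Sigma^{<,>}=\ii\Pi^{<,>}$, see Appendix~\ref{app:twopoint} for the
conventions. In equilibrium, the Kubo-Martin-Schwinger (KMS) relations
\begin{align}
\label{KMS}
(1+n)W^<=nW^>\,,\qquad (1+n)\Sigma^<=n\Sigma^>\,,\qquad
n=\frac1{\ee^{\beta k^0}-1}\,,
\end{align}
hold. Two-point functions that carry only a momentum argument, or that appear
in ordinary products, are equilibrium quantities unless stated otherwise.

In order to retain the thermal correlations of the interacting system, we start
in equilibrium in the remote past and disturb the field by a Lagrangian term
$J\varphi$. The source $J$ is real, Gaussian and localised in time, with zero
mean and covariance $N(x,y)$. Averaging over $J$ inserts the factor
$\exp[-\frac12(\varphi_+-\varphi_-)\circ N\circ(\varphi_+-\varphi_-)]$ into the
generating functional, where $\circ$ denotes convolution. As the exponent is
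quadratic, its only effect is to add $N$ to $\Sigma^<$ and $\Sigma^>$,
{\it cf.} Ref.~\cite{GL}. The Schwinger-Dyson equations are therefore
\begin{align}
\label{SD}
(-\partial^2-m^2-\Pi^{R,A})\circ\Delta^{R,A}=1\,,\qquad
W^{<,>}=\Delta^R\circ(\Sigma^{<,>}+N)\circ\Delta^A\,.
\end{align}
The usual initial value problem corresponds to the sudden source
\begin{align}
\label{sudden}
N(t_1,t_2,\bk)=\frac{\delta f(\bk)}{\omega}
\left[\omega^2\delta(t_1)\delta(t_2)+\delta'(t_1)\delta'(t_2)\right]\,,
\end{align}
where $\omega=\omega(\bk)$ is the quasi-particle energy. It increases the
variances of $\varphi$ and $\dot\varphi$ by $\delta f/\omega$ and
$\omega\,\delta f$, and thereby adds $\delta f(\bk)$ particles to each mode.

For the deviation $\delta X$ of any two-point function from equilibrium, we
define
\begin{align}
\label{bar}
\bar X(k)=\int dt\,\delta X(k,t)
=\int dt_1dt_2\,\ee^{\ii k^0(t_1-t_2)}\,\delta X(t_1,t_2,\bk)\,.
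\end{align}
We assume throughout that the system returns to equilibrium, and that the time
integrals that we interchange converge absolutely. The function $\bar N(k)$ is
the power spectrum of the source. For Eq.~(\ref{sudden}), it is
$\bar N=({k^0}^2+\omega^2)\delta f(\bk)/\omega$.

If $X$ and $Z$ are stationary, the convolution theorem gives
\begin{align}
\label{rule}
\overline{X\circ\delta Y\circ Z}=X(k)\,\bar Y(k)\,Z(k)\,.
\end{align}
This sums the gradient expansion: each of its terms beyond the zeroth order is
a total time derivative. When backreaction is neglected, Eqs.~(\ref{SD})
and~(\ref{rule}) yield
\begin{align}
\label{nobr}
\bar W^{<,>}=|\Delta^R|^2\bar N=2\Delta^\A\,\frac{\bar N}{2\Pi^\A}\,,
\end{align}
as one may also read off from the solutions of Ref.~\cite{ABDM}. The product
$\Delta^R\Delta^A$ is the one that causes pinch singularities in
non-resummed perturbation theory~\cite{Altherr}. Here it is finite, and it
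equals the spectral function times a lifetime. Near a narrow peak, where
$\Pi^\A\approx\omega\Gamma$, Eq.~(\ref{nobr}) becomes
$2\Delta^\A\delta f/\Gamma$. This is the time integral of the effective
propagator $2\Delta^\A\delta f\,\ee^{-\Gamma t}$ of Ref.~\cite{GG}.

\section{Solutions to the Kadanoff-Baym Equations with Backreaction}
\label{sec:KB}

We now let all self-energies respond to the perturbation and expand
Eqs.~(\ref{SD}) to first order in $N$. Using
$\delta\Delta^{R,A}=\Delta^{R,A}\circ\delta\Pi^{R,A}\circ\Delta^{R,A}$ and
Eq.~(\ref{rule}), we find
\begin{align}
\label{linear}
\bar W^{<,>}=|\Delta^R|^2\left(\bar N+\bar\Sigma^{<,>}\right)
+\left(\Delta^R\bar\Pi^R+\Delta^A\bar\Pi^A\right)W^{<,>}\,.
\end{align}
We define the function $\bar f(k)$ by
\begin{align}
\label{fbar}
2\Delta^\A\bar f=(1+n)\bar W^<-n\bar W^>\,.
\end{align}
This is the combination that a weakly coupled thermal probe measures, as we
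show in Section~\ref{sec:thresholds}. Because of
$\bar W^>-\bar W^<=2\bar\Delta^\A$, the definition is equivalent to
\begin{align}
\label{split}
\bar W^<=2n\bar\Delta^\A+2\Delta^\A\bar f\,,\qquad
\bar W^>=2(1+n)\bar\Delta^\A+2\Delta^\A\bar f\,.
\end{align}
The last term of Eq.~(\ref{linear}) drops out of Eq.~(\ref{fbar}) by the KMS
relation. With $\Delta^\A=\Pi^\A|\Delta^R|^2$, there remains
\begin{align}
\label{step}
2\Pi^\A\bar f=\bar N+(1+n)\bar\Sigma^<-n\bar\Sigma^>\,.
\end{align}

It takes two more steps to close this equation. First, suppressing the CTP
indices, we have
$\delta\Sigma(x,y)=\int d^4u\,d^4v\,V(x,y;u,v)\,\delta\Delta(u,v)$, where $V$
is the functional derivative of the self-energy in equilibrium. It is invariant
under a common shift $a$ of its four time arguments. Hence
\begin{align}
\int da\,\delta\Sigma(x+a,y+a)
=\int d^4u\,d^4v\,V(x,y;u,v)\int da\,\delta\Delta(u+a,v+a)\,.
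\end{align}
Thus, $\bar\Sigma$ is the derivative at $\eta=0$ of the self-energy evaluated
with the {\it stationary} propagators $\Delta(k)+\eta\bar\Delta(k)$. This also
disposes of the gradient terms inside of the self-energy diagrams.

Second, we decompose $\bar\Delta$ according to Eq.~(\ref{split}). One part
consists of $\bar\Delta^{R,A}$ and the terms proportional to $\bar\Delta^\A$.
It changes the spectral function, but it preserves the KMS relation of the
propagators. As shown in Appendix~\ref{app:KMS}, it then preserves the KMS
relation of the self-energies as well, and it does not contribute to
Eq.~(\ref{step}). The other part is the replacement $n\to n+\eta\bar f$ in all
$\varphi$-propagators at fixed $\Delta^{R,A}$. Denoting the stationary
self-energies for a distribution $f(k)$ by $\Sigma^{<,>}[f]$, we arrive at
\begin{subequations}
\label{main}
\begin{align}
2\Pi^\A(k)\,\bar f(k)-(\K\bar f)(k)&=\bar N(k)\,,
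\\
\K\bar f&=\frac{d}{d\eta}
\Big\{(1+n)\Sigma^<[n+\eta\bar f]-n\Sigma^>[n+\eta\bar f]\Big\}_{\eta=0}\,.
\end{align}
\end{subequations}
No expansion in the width or in gradients has been made.

To interpret Eq.~(\ref{main}), consider the off-shell Boltzmann equation
\begin{align}
\label{Boltzmann}
2k^0\partial_tf=(1+f)\Sigma^<[f]-f\,\Sigma^>[f]\,,\qquad
f(k,0)=n+\frac{\bar N(k)}{2k^0}\,.
\end{align}
It results from the finite-width ansatz with the equilibrium spectral function,
when all gradient corrections are discarded. For the source~(\ref{sudden}), the
initial excess on the mass shell is $\delta f(\bk)$. The linearised right-hand
side is $-2\Pi^\A\delta f+\K\delta f$, so that the integral of
Eq.~(\ref{Boltzmann}) over $t>0$ is Eq.~(\ref{main}). {\it To linear order in
the perturbation, the full Kadanoff-Baym equations and the gradient-free
equation~(\ref{Boltzmann}) give the same time-integrated distribution at every
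four-momentum.}

We make this explicit for the interactions
$-\varphi{\cal O}_1-\frac12\varphi^2{\cal O}_2-\frac\lambda{4!}\varphi^4$,
where ${\cal O}_{1,2}$ are independent bath operators with the Wightman
functions $\Sigma_{\rm b}^{<,>}$ and $D^{<,>}$. In position space, we take
\begin{align}
\label{class}
\Sigma^{<,>}=\Sigma_{\rm b}^{<,>}+D^{<,>}W^{<,>}
+\frac{\lambda^2}6\left(W^{<,>}\right)^3\,,
\end{align}
and tadpoles may be included in $\Pi^H$. The three terms describe absorption by
the bath, scattering off the bath, and the setting-sun diagram. The variation
is $\delta\Sigma^{<,>}=B^{<,>}\delta W^{<,>}$, with
$B^{<,>}=D^{<,>}+\frac{\lambda^2}2(W^{<,>})^2$. The KMS relation for $B$ gives
\begin{align}
\label{K}
(\K\bar f)(k)
&=\int_p\left[(1+n_k)B^<(k-p)-n_kB^>(k-p)\right]2\Delta^\A(p)\bar f(p)
\\\notag
&=\int_p\frac{1+n_k}{1+n_p}\,B^<(k-p)\,2\Delta^\A(p)\bar f(p)\,,
\end{align}
where $n_k=n(k^0)$. For each equilibrium Wightman function, we introduce the
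even, non-negative function $\hat X(k)=\ee^{\beta k^0/2}X^<(k)$. Setting
$\bar f=n(1+n)\psi$, we can write Eq.~(\ref{main}) as
\begin{align}
\label{psi}
\psi(k)-\int_pP(k,p)\psi(p)=\sigma(k)\,,\quad
P=\frac{\hat B(k-p)\hat W(p)}{\hat\Sigma(k)}\,,\quad
\sigma=\frac{\bar N}{2\Pi^\A n(1+n)}\,.
\end{align}
Both $\psi$ and $\sigma$ are odd in $k$, because $\varphi$ is real.

The operator $P$ is symmetric with respect to the scalar product
$\langle\psi,\psi'\rangle=\int_k\hat W\hat\Sigma\,\psi\psi'$. Symmetrising over
the momenta, as is usual for collision operators, we obtain
\begin{align}
\langle\psi,(1-P)\psi\rangle
&=\int_k\hat W\hat\Sigma_{\rm b}\psi^2
+\frac12\int_{k,p}\hat W(k)\hat D(k-p)\hat W(p)\,[\psi(k)-\psi(p)]^2
\\\notag
&+\frac{\lambda^2}{24}\int_{k_1,\dots,k_4}(2\pi)^4\delta^4\Big(\sum_ik_i\Big)
\prod_i\hat W(k_i)\,\Big[\sum_i\psi(k_i)\Big]^2\,.
\end{align}
The first term gives a lower bound, and the Cauchy-Schwarz inequality an upper
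one. Together, $\epsilon\leq1-P\leq4$, where
$\epsilon=\inf_k\hat\Sigma_{\rm b}/\hat\Sigma$. If $\epsilon>0$, every $\sigma$
of finite norm therefore has a unique solution of finite norm, for any size of
the couplings. It is given by the convergent series
$\psi=\frac14\sum_{j\geq0}[(3+P)/4]^j\sigma$.

One statement survives beyond linear order. Apply the inverse retarded
propagator to the second of Eqs.~(\ref{SD}) from the left, apply the inverse
advanced one from the right, and subtract. In Wigner space, this gives
\begin{align}
2k^0\partial_tW^<&={\cal C}-2\,{\rm Im}\,(\Delta^R\circ N)\,,
\\\notag
{\cal C}&=-\ii\left[\Pi^R\circ W^<-W^<\circ\Pi^A
+\Sigma^<\circ\Delta^A-\Delta^R\circ\Sigma^<\right]\,,
\end{align}
where all functions are the full non-equilibrium ones. The collision term
${\cal C}$ contains all orders in gradients and reduces to
$\Sigma^<W^>-\Sigma^>W^<$ at zeroth order. The left-hand side integrates to
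zero. For the source~(\ref{sudden}), we thus find
\begin{align}
\label{sumrule}
\int dt\,{\cal C}(k,t)=\frac{2\delta f(\bk)}{\omega}\,{\rm Im}
\int_0^\infty dt\,\ee^{\ii k^0t}\left(\omega^2-\ii k^0\partial_{t'}\right)
\Delta^R(t,t',\bk)\Big|_{t'=0}\,.
\end{align}
For $\delta f$ of any size, the integrated collision term has the line shape of
the exact retarded propagator that starts at the time of the preparation. To
linear order, Eq.~(\ref{sumrule}) is $-2\Delta^\A\bar N$. Unlike
Eq.~(\ref{main}), this sum rule does not determine the Wightman function.

\section{Out-of-Equilibrium Propagator in a Solvable Model}
\label{sec:model}

As a check, we solve a model with backreaction in a time-resolved form. We take
$\lambda=0$, an Ohmic bath $\Pi_{\rm b}^R=-\ii\gamma k^0$, and static
scatterers, $D^{<,>}(q)=2\pi g^2\delta(q^0)$. The momenta are cut off, and we
assume that $g$ is small enough for the equilibrium state to be stable. The
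scattering term is the self-consistent Born approximation for a random mass,
and the summation below is the diffusion ladder known from disordered
conductors~\cite{VW}.

The retarded self-energy $\Pi^R=-\ii\gamma k^0+g^2\int_\bp\Delta^R(k^0,\bp)$
does not depend on the occupation. The equation for $\delta W=\delta W^{<,>}$
is therefore linear for perturbations of any size. For the Laplace transform
$\tilde X(k,s)=\int dt\,\ee^{-st}\delta X(k,t)$, it reads
\begin{align}
\label{ladder}
\tilde W=L_s\Big[\tilde N+g^2\int_\bp\tilde W\Big]\,,\qquad
L_s=\Delta^R(k^0+\tfrac\ii2s,\bk)\,\Delta^A(k^0-\tfrac\ii2s,\bk)\,.
\end{align}
We define
$\Delta^\A_s=\frac\ii2[\Delta^R(k^0+\frac\ii2s)-\Delta^A(k^0-\frac\ii2s)]$ and
$\Pi^\A_s=g^2\int_\bp\Delta_s^\A$. The difference of the two inverse
propagators gives
\begin{align}
\label{Ward}
\Delta^\A_s=L_s\left[k^0(s+\gamma)+\Pi^\A_s\right]\,,\qquad
1-g^2\int_\bp L_s=\frac{k^0(s+\gamma)}{k^0(s+\gamma)+\Pi^\A_s}\,.
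\end{align}
Integrating Eq.~(\ref{ladder}) over $\bk$ and substituting back, we obtain
\begin{align}
\label{solution}
\tilde W(k,s)=L_s\left[\tilde N
+\frac{\Pi^\A_s}{k^0(s+\gamma)}\langle\tilde N\rangle_s\right]\,,\qquad
\langle\tilde N\rangle_s=\frac{\int_\bp\Delta^\A_s\tilde N}{\int_\bp\Delta^\A_s}\,.
\end{align}
At $s=0$, this is $2\Delta^\A\bar f$, with
\begin{align}
\label{fmodel}
\bar f=\frac1{2\Pi^\A}\left[\bar N
+\frac{\Pi_0^\A}{\gamma k^0}\langle\bar N\rangle_0\right]\,,\qquad
\Pi^\A=\gamma k^0+\Pi_0^\A\,.
\end{align}
In this model, $\K\bar f=g^2\int_\bp2\Delta^\A\bar f$. Inserting
Eq.~(\ref{fmodel}) gives
$\K\bar f=\Pi_0^\A\langle\bar N\rangle_0/(\gamma k^0)$, so that
Eq.~(\ref{main}) is indeed satisfied.

The pole of Eq.~(\ref{solution}) at $s=-\gamma$ contributes the term
\begin{align}
\label{mode}
2\Delta^\A_{-\gamma}(k)\,\frac{\langle\tilde N\rangle_{-\gamma}}{2k^0}\,
\ee^{-\gamma t}
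\end{align}
to $\delta W(k,t)$. Because of $z^2+\ii\gamma z=(z+\frac\ii2\gamma)^2+\gamma^2/4$,
the function $\Delta^\A_{-\gamma}$ is the spectral function of the same model
without the Ohmic bath and with $m^2\to m^2-\gamma^2/4$.

For narrow peaks, there are thus three different scales. The excess relaxes at
the rate $\gamma$. The Wigner function of the mode~(\ref{mode}) has the width
$\Gamma-\gamma$, where $\Gamma=\Pi^\A/\omega$. For a smooth and isotropic
$\delta f$, Eq.~(\ref{fmodel}) gives $\bar f\approx\delta f/\gamma$ near the
peak, so that the time-integrated line has the full width $\Gamma$. The
zero-width solution of Refs.~\cite{ABDM,GG} is the limit $g\to0$, in which
$\gamma=\Gamma$.

\section{Effective Width in the Presence of Backreaction}
\label{sec:width}

The factorisation~(\ref{fbar}) is a definition. It justifies the finite-width
ansatz only if $\bar f$ varies little across the peak of $\Delta^\A$. In this
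Section, we derive a bound on that variation for the
self-energies~(\ref{class}).

We write Eq.~(\ref{psi}) as
\begin{align}
\bar f(k)=a(k)+\int_pQ(k,p)\bar f(p)\,,\qquad
a=\frac{\bar N}{2\Pi^\A}\,,\qquad
Q=\frac{n_k(1+n_k)}{n_p(1+n_p)}\,P\geq0\,.
\end{align}
The resonant propagator $\hat W(p)$ in the kernel does not depend on $k^0$. Let
$F=|a|+\int_pQ|\bar f|$ be the sum of the magnitudes of all contributions to
$\bar f$. Let $\tau$ be a constant such that
\begin{align}
\label{tau}
|\partial_{k^0}a|+\int_p|\partial_{k^0}Q|\,|\bar f(p)|\leq\tau F
\end{align}
between $\omega$ and $k^0$, at fixed $\bk$. It plays the role of the duration
of a collision or of the preparation, whichever is longer. Both
$|\partial_{k^0}\bar f|$ and $|\partial_{k^0}F|$ are then bounded by $\tau F$.
The second bound implies $F(k^0)\leq F(\omega)\ee^{\tau|k^0-\omega|}$, and
integrating the first one gives
\begin{align}
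\label{bound}
\left|\bar f(k^0,\bk)-\bar f(\omega,\bk)\right|
\leq\left(\ee^{\tau|k^0-\omega|}-1\right)F(\omega,\bk)\,.
\end{align}

What matters is that $\tau$ does not grow like $1/\Gamma$. For $\lambda=0$,
this can be shown to all orders in the remaining couplings. Suppose that the
logarithmic energy derivatives of the input functions $\hat\Sigma_{\rm b}$,
$\hat D$ and $\bar N$ are bounded in magnitude by $\tau_0$. The self-consistent
self-energy is
\begin{align}
\hat\Sigma(k)=\hat\Sigma_{\rm b}(k)+\int_p\hat D(k-p)\hat W(p)\,.
\end{align}
Since $\hat W\geq0$, it follows that
$|\partial_{k^0}\hat\Sigma|\leq\tau_0\hat\Sigma$, however sharply $\hat W$ is
peaked. Furthermore, $\Pi^\A=\sinh(\beta k^0/2)\hat\Sigma$ and
$n(1+n)=[2\sinh(\beta k^0/2)]^{-2}$. The logarithmic derivatives of $a$ and $Q$
are therefore both bounded by $2\tau_0+\beta\coth(\beta k^0/2)$. For
$k^0\geq\omega/2$, we may take
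\begin{align}
\label{tauexplicit}
\tau=2\tau_0+\beta\coth(\beta\omega/4)\,.
\end{align}
For example, let both bath spectral functions have the Drude form
$q^0/(1+{q^0}^2/\Lambda^2)$, multiplied by arbitrary positive functions of
$\bq$, and let the source be sudden. Then
$\tau_0=\max(\beta/2+1/\Lambda,\,1/\omega)$, for any strength of the couplings.

For $\lambda\neq0$, Eq.~(\ref{bound}) remains valid, but we can estimate $\tau$
only at leading order in the coupling. The standard one-loop bubble is, for
$q^0>0$,
\begin{align}
B^>-B^<=\frac{\lambda^2}{16\pi}\left[v\,\vartheta(q^2-4m^2)
+\frac{2T}{|\bq|}\ln\frac{1-\ee^{-\beta\omega_+}}{1-\ee^{-\beta|\omega_-|}}\right]\,,
\end{align}
where $v=\sqrt{1-4m^2/q^2}$ and $\omega_\pm=(q^0\pm|\bq|v)/2$, and it vanishes
for $0<q^2<4m^2$. The energy derivative of $\hat B$ behaves as $|\bq|^{-2}$ at
the origin and as an inverse square root at the threshold. Both singularities
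are integrable over the mass shell of $p$, and $\lambda^2$ cancels between
$\hat B$ and $\hat\Sigma$. For bounded $\bar f$, $\tau$ is thus of zeroth order
in $\lambda$.

When $\Gamma\tau\ll1$, Eq.~(\ref{bound}) states that $\bar f$ is constant over
the peak up to terms of order $\Gamma\tau F$. Unless the contributions to
$\bar f$ cancel, the line shape is then that of the equilibrium spectral
function. {\it The effective width equals the equilibrium width, irrespective
of the relaxation rates.} In the tails, the ansatz of a constant $\bar f$ is
not justified. For $\lambda=0$, we have $\int_pP\leq1-\epsilon$, and
Eq.~(\ref{psi}) implies $|\bar f|\leq n(1+n)\sup|\sigma|/\epsilon$. For a source
with bounded $\sigma$, the distribution hence falls off exponentially in $k^0$.

Neither the condition on $\tau$ nor the linearisation can be dropped. For the
static scatterers of Section~\ref{sec:model}, $\hat D$ is singular. If
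$\delta f$ is concentrated on a thin shell $|\bp|=p_*$, then
$\langle\bar N\rangle_0$ is proportional to $\Delta^\A(k^0,p_*)$ near the peak.
A mode just next to that shell has the line shape of a squared Lorentzian, with
the width $(\sqrt2-1)^{1/2}\,\Gamma$.

Regarding the linearisation, consider a cold Ohmic bath with
$\gamma\ll\omega$, and keep only the tadpole of the quartic interaction. The
excess induces a mass shift $\delta m^2\ee^{-\gamma t}$, with $\delta m^2$
linear in $\delta f$. The positive-frequency part of $\delta W$ is
$\frac{\delta f}{2\omega}u(t_1)u^*(t_2)$, where
$u=\exp[-\ii\omega t-\gamma t/2-\ii\alpha(1-\ee^{-\gamma t})]$ and
$\alpha=\delta m^2/(2\omega\gamma)$. With $x=k^0-\omega$, the line shape is
proportional to
\begin{align}
\left|\int_0^\infty dt\,\ee^{\ii k^0t}u(t)\right|^2
=\frac1{x^2+\gamma^2/4}\left[1+\frac{2\alpha\gamma x}{x^2+9\gamma^2/4}
+O(\alpha^2)\right]\,.
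\end{align}
The term of second order in $\delta f$ varies on the scale of the width itself.
The linear regime therefore requires the change in $\Pi^R$ to be small compared
to $\Pi^\A$. This is consistent with the large memory effects in dilepton
yields that are found for strongly varying self-energies~\cite{SG}.

\section{Application to a Kinematically Forbidden Decay}
\label{sec:thresholds}

Following Ref.~\cite{GG}, we probe the tails through an interaction
$h\varphi\chi_1\chi_2$. The fields $\chi_{1,2}$ are free and thermal, with
masses $m_{1,2}$ and occupation numbers $n_{1,2}$. We work to order $h^2$ and
assume $E_{\rm th}=m_1+m_2-m\gg\Gamma$. In first-order time-dependent
perturbation theory, the excess probabilities for creating and for destroying a
pair of total momentum $k$ are proportional to $(1+n_1)(1+n_2)I^<$ and
$n_1n_2I^>$, where
\begin{align}
I^{<,>}(k,t)=\int^tdt_1\int^tdt_2\,\ee^{\ii k^0(t_1-t_2)}\,
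\delta W^{<,>}(t_1,t_2,\bk)\,.
\end{align}
The two statistical factors equal $(1+n_1+n_2)(1+n)$ and $(1+n_1+n_2)n$. Let
$\Phi(k)$ be the invariant two-body phase space, weighted by $1+n_1+n_2$. The
excess density of pairs is
\begin{align}
Y(t)=h^2\int_k\Phi(k)\left[(1+n)I^<-nI^>\right]\,.
\end{align}
As $t\to\infty$, the bracket becomes Eq.~(\ref{fbar}), and Eq.~(\ref{main})
gives
\begin{align}
\label{yield}
Y(\infty)=h^2\int_k\Phi\;2\Delta^\A\bar f
=h^2\int_k\Phi\,|\Delta^R|^2\left[\bar N+\K\bar f\right]\,.
\end{align}
The first term is the direct production of pairs by the source. It vanishes if
the spectrum of the source lies below the threshold. In that case, the yield
without backreaction is exactly zero, however large $\delta f$ is.

We evaluate Eq.~(\ref{yield}) for $D=0$, at leading order in the width and in
the non-relativistic limit. We take the temperature to be small compared to
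$E_{\rm th}$ and to the kinetic energies of the added particles. With
$k^2=(m+x)^2$ and the reduced mass $\mu$ of the pair, we have
\begin{align}
|\Delta^R|^2=\frac1{(2mx)^2}\,,\qquad
\Phi=\frac{\sqrt{2\mu(x-E_{\rm th})}}{4\pi m}\,,\qquad
\int_k=\int_\bk\int\frac{dx}{2\pi}\,.
\end{align}
For a sudden source, $\bar N=2m\,\delta f$, and the first term of
Eq.~(\ref{yield}) is $Y_0\int_\bk\delta f$, where
\begin{align}
\label{Y0}
Y_0=\frac{h^2\sqrt{2\mu}}{16\pi^2m^2}\int_{E_{\rm th}}^\infty dx\,
\frac{\sqrt{x-E_{\rm th}}}{x^2}
=\frac{h^2}{32\pi m^2}\sqrt{\frac{2\mu}{E_{\rm th}}}\,.
\end{align}
This is what one obtains by integrating the rate from the effective propagator
of Ref.~\cite{GG} over time.

In Eq.~(\ref{K}), the terms proportional to $n_k$ are of relative order
$\ee^{-E_{\rm th}/T}$, and those with two thermal particles are of relative
order $\ee^{-m/T}$. What remains is the collision of an added particle with a
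thermal one,
\begin{align}
\label{gain}
(\K\bar f)(k)=\lambda^2\int_{\bp,\mathbf l,\mathbf l'}
\frac{\bar f(\bp)\,n(\omega_{\mathbf l})}{(2m)^3}\,
(2\pi)^4\delta^4(p+l-l'-k)\,.
\end{align}
Here, $\bar f(\bp)$ is the on-shell value. At this order, it is the time
integral of the solution to the ordinary linearised Boltzmann equation.

The thermal particles, of density $n_T$, can be taken at rest, so that the
kinetic energy in the centre-of-mass frame is $E_{\rm cm}=\bp^2/(4m)$. The phase
space of $l'$ and $k$ at fixed $x$ is
$\Phi_2(x)=\sqrt{m(E_{\rm cm}-x)}/(8\pi m)$. The collisional width that follows
from Eq.~(\ref{class}) is $\Gamma_\lambda=\lambda^2n_T\Phi_2(0)/(8m^2)$.
Integrating Eq.~(\ref{gain}) over $\bk$ therefore gives
\begin{align}
\int_\bk\K\bar f=2m\int_\bp2\Gamma_\lambda(\bp)\,\bar f(\bp)
\sqrt{1-x/E_{\rm cm}}\;\vartheta(E_{\rm cm}-x)\,.
\end{align}
The remaining integral is elementary,
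\begin{align}
\int_{E_{\rm th}}^{E_{\rm cm}}\frac{dx}{x^2}
\sqrt{(x-E_{\rm th})(1-x/E_{\rm cm})}
=\frac\pi{2\sqrt{E_{\rm th}}}\left(1-\sqrt{E_{\rm th}/E_{\rm cm}}\right)^2\,.
\end{align}
Altogether, the yield is
\begin{align}
\label{closed}
Y(\infty)=Y_0\int_\bp\left[\zeta\,\delta f(\bp)
+2\Gamma_\lambda(\bp)\bar f(\bp)
\left(1-\sqrt{E_{\rm th}/E_{\rm cm}}\right)^2
\vartheta(E_{\rm cm}-E_{\rm th})\right]\,,
\end{align}
where $\zeta=1$ for a sudden source and $\zeta=0$ for a source below the
threshold. The second term is the backreaction. The product
$\Gamma_\lambda\bar f$ counts the collisions, the factor of two counts the
outgoing particles that may be off shell, and the $\vartheta$-function enforces
energy conservation. When $\Gamma_\lambda$ is a sizeable part of the width,
this term is of the same order as the first one. It is absent in
Ref.~\cite{GG}.

Finally, we turn to the time dependence, within the approximations of
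Ref.~\cite{GG}. Their solution is
\begin{align}
\delta W(t_1,t_2,\bk)=\frac{\delta f}{\omega}\cos[\omega(t_1-t_2)]\,
\ee^{-\Gamma(t_1+t_2)/2}\,,\qquad t_{1,2}>0\,.
\end{align}
It is exact for an Ohmic bath, if $\omega$ is the damped frequency and
$\delta'$ is replaced by $\delta'+\Gamma\delta/2$ in Eq.~(\ref{sudden}). Direct
integration gives the familiar form of Ref.~\cite{WW},
\begin{align}
I^{<,>}(k,t)=\frac{\delta f}{2\omega}\sum_\pm
\frac{1+\ee^{-\Gamma t}-2\ee^{-\Gamma t/2}\cos[(k^0\mp\omega)t]}
{(k^0\mp\omega)^2+\Gamma^2/4}\,.
\end{align}
After integration over the phase space, the oscillating term is suppressed by
$(E_{\rm th}t)^{-3/2}$, due to the square-root threshold. For $t\sim1/\Gamma$,
its contribution to $\partial_tY$ is of relative order
$(\Gamma/E_{\rm th})^{1/2}$. At these times, we therefore find
\begin{align}
\label{sign}
Y(t)=Y_0\int_\bk\delta f\left(1+\ee^{-\Gamma t}\right)\,,
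\end{align}
whereas the effective propagator of Ref.~\cite{GG} gives
$1-\ee^{-\Gamma t}$ in place of the bracket. The final values agree, as
Eq.~(\ref{main}) requires, but the rates have opposite signs.

The reason is that the memory integral at time $t$ extends over earlier times
$t-\Delta t$, where
$\ee^{-\Gamma(t_1+t_2)/2}=\ee^{-\Gamma t}\ee^{+\Gamma\Delta t/2}$. The
continuation to complex energies in Ref.~\cite{GG} uses
$\ee^{-\Gamma|\Delta t|/2}$ instead. Physically, the sudden source creates
$Y_0$ real pairs per particle, and the particle acquires a cloud of $Y_0$
virtual pairs that disappears when it is absorbed. Related switch-on effects
are discussed in Ref.~\cite{FGS}.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the gradient expansion can be summed exactly for the
time-integrated response of a scalar field to a perturbation of its
distribution. The resulting Eq.~(\ref{main}) holds for arbitrary width and for
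any truncation of the 2PI loop expansion, and it includes the backreaction. It
coincides with the time integral of a gradient-free off-shell Boltzmann
equation. Together with the bound~(\ref{bound}), it extends the relation between
the effective width and the equilibrium width, found in Ref.~\cite{GG}, to
systems in which the width is not the relaxation rate.

The assumptions are that the system returns to equilibrium and that the
perturbation can be treated linearly. The latter is not needed for the sum
rule~(\ref{sumrule}) or for the model of Section~\ref{sec:model}. The constant
in the bound is controlled to all orders for smooth scattering baths, while for
the quartic interaction we have estimated it at leading order only. Explicit
examples show that the finite-width ansatz can fail locally in time, for
singular collision kernels, and at second order in the perturbation.

For processes that are forbidden on shell, the ansatz of an energy-independent
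distribution describes only the pairs that are created by a sudden preparation.
The production in collisions is contained in the backreaction and can be
calculated from Eq.~(\ref{yield}). It would be of interest to carry out the same
analysis for mixing fermions, with a view to leptogenesis.

\appendix

\section{Two-Point Functions}
\label{app:twopoint}

We use the conventions of Ref.~\cite{GG}. The Wightman functions are
$W^>(x,y)=W^<(y,x)=\langle\varphi(x)\varphi(y)\rangle$, and
\begin{align}
2\Delta^\A=W^>-W^<=\ii(\Delta^R-\Delta^A)\,,\qquad
2\Pi^\A=\Sigma^>-\Sigma^<=\ii(\Pi^R-\Pi^A)\,.
\end{align}
In equilibrium,
\begin{align}
\Delta^{R,A}(k)=\frac1{k^2-m^2-\Pi^H\pm\ii\Pi^\A}\,,\quad
W^<=2n\Delta^\A\,,\quad \Sigma^<=2n\Pi^\A\,.
\end{align}
The Wigner transform is
$X(k,t)=\int dr\,\ee^{\ii k^0r}X(t+\frac r2,t-\frac r2,\bk)$. We abbreviate
$\int_k=\int d^4k/(2\pi)^4$ and $\int_\bk=\int d^3k/(2\pi)^3$.

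\section{KMS Relation for the Self-Energies}
\label{app:KMS}

We recall the standard argument~\cite{KS}, in order to make clear that it does
not require the propagators to solve the Schwinger-Dyson equations. Let all
lines be stationary, with $\Delta^A=(\Delta^R)^*$ and
$W^{>,<}(p)=\ee^{\pm\beta p^0/2}\hat W(p)$, where $\hat W$ is real and even. The
same holds for the bath lines. A line between two $+$ vertices is
$\ii\Delta^R+W^<$, and a line between two $-$ vertices is its complex
conjugate. A line that carries the momentum $p$ from a $+$ to a $-$ vertex is
$\ee^{\beta p^0/2}\hat W(p)$.

Energy is conserved at each vertex. The total energy that flows from the $+$ to
the $-$ vertices is therefore $k^0$ in every contribution to $\Sigma^>(k)$, and
it is $-k^0$ in every contribution to $\Sigma^<(k)$. The exponentials thus
combine to $\ee^{\pm\beta k^0/2}$. Exchanging all vertex labels maps the
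contributions to $\Sigma^>$ onto those to $\Sigma^<$, and it complex conjugates
all remaining factors. Hence,
$\ee^{\beta k^0/2}\Sigma^<=(\ee^{-\beta k^0/2}\Sigma^>)^*$.

Self-energies that derive from a 2PI functional are symmetric under the exchange
of the two external legs. Combined with the exchange of the labels, this gives
$\Sigma^>(x,y)^*=\Sigma^>(y,x)$, so that $\Sigma^>(k)$ is real. It follows that
$(1+n)\Sigma^<=n\Sigma^>$. We apply this to the propagators
$\Delta^{R,A}+\eta\bar\Delta^{R,A}$ and
$W^<=2n(\Delta^\A+\eta\bar\Delta^\A)$. Differentiating at $\eta=0$ gives the
cancellation that is used in Section~\ref{sec:KB}.

\end{document}
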